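\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathcal P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{subspace}{Subspace Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{defin}{Definition}

\begin{document}
\title[Short proofs for PEP]{Purely exponential parametrizations: short proofs of the counting theorem and of the group-theoretic criterion}
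\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corvaja, Demeio, Rapinchuk, Ren and Zannier proved that a set with a {\em Purely Exponential Parametrization} (PEP) over a number field has $\sim c(\log H)^{r'}$ points of height at most $H$, and they determined the linear groups in characteristic $0$ which have such a parametrization. We give short proofs of both theorems.

The asymptotic is derived from the Subspace Theorem by counting unordered lists of summands instead of vectors of exponents. No study of the zeros or the fibers of the parametrization is needed, and $c$ is given by a closed formula. The theorem on linear groups is proved by reduction modulo primes, without any Diophantine approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group has the {\bf Bounded Generation property} (BG) if it is a product $\langle\gamma_1\rangle\cdots\langle\gamma_r\rangle$ of finitely many cyclic subgroups. Corvaja, Rapinchuk, Ren and Zannier \cite{CRRZ} showed that a linear group in characteristic $0$ which has this form with semi-simple $\gamma_i$ is virtually solvable. Together with Demeio, they later placed this result in the setting of {\bf Purely Exponential Parametrizations} (PEP) and obtained two definitive theorems, one quantitative and one group-theoretic \cite{CDRRZ} (see also the announcement \cite{CDRRZcr}). Our purpose is to prove these two theorems, in full generality, by simpler means. We first recall the basic notion.

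\begin{defin}
Let $K$ be a field. A subset $\Sigma\subset K^n$ is a {\bf (PEP) set} in $r$ variables if $\Sigma=\mathbf f(\ZZ^r)$, where $\mathbf f=(f_1,\dots,f_n)$ and
\begin{equation}\label{pep}
f_i(\bz)=\sum_{j=1}^{t_i}a_{ij}\,\chi_{ij}(\bz)
\end{equation}
for some {\bf coefficients} $a_{ij}\in\overline K^*$ and some {\bf characters}, i.e.\ homomorphisms, $\chi_{ij}\colon\ZZ^r\to\overline K^*$.
\end{defin}

\begin{exam}\label{bgexample}
If $\gamma_1,\dots,\gamma_r\in\GL_n(K)$ are semi-simple, then diagonalizing each of them shows that the entries of $\gamma_1^{z_1}\cdots\gamma_r^{z_r}$ have the shape \eqref{pep}. So $\langle\gamma_1\rangle\cdots\langle\gamma_r\rangle$ is a (PEP) set in $K^{n^2}$.
\end{exam}

The quantitative theorem concerns the absolute affine height $H_{\mathrm{aff}}$.

\begin{theo}[{\cite[Theorem 1.5]{CDRRZ}}]\label{count}
Let $K$ be a number field and let $\Sigma\subset K^n$ be a (PEP) set in $r$ variables. There are an integer $r'$ with $0\le r'\le r$ and an explicitly computable $c>0$ for which
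\[
\#\{P\in\Sigma\colon H_{\mathrm{aff}}(P)\le H\}\sim c(\log H)^{r'}\qquad(H\to\infty).
\]
\end{theo}

The proof in \cite{CDRRZ} counts vectors of exponents $\bz$, so it must find out how often each value is attained. To this end $\Sigma$ is cut into ``reduced'' pieces, zero sets of sums \eqref{pep} are shown to be finite unions of cosets, this is applied to the equations $\mathbf f(\bz)=\mathbf g(\bz')$ to prove that the sizes of the fibers are generically periodic, and a weighted count is made in each residue class (see \cite[\S\S 4, 7]{CDRRZ}).

We forget $\bz$ and keep only the array of summands $\big(a_{ij}\chi_{ij}(\bz)\big)$. The argument then rests on one dichotomy. If no two summands in a row have their ratio in a certain finite set, then the row sums determine the array up to the order of the summands, and they have essentially the same height as the array. The remaining arrays lie in finitely many families of smaller rank, which are negligible by induction. The only multiplicities that occur are thus factorials, and they lead to the formula \eqref{formula} for $c$.

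The closest earlier argument is due to Frei, Tichy and Ziegler \cite[\S 2]{FTZ}. In counting sums of $S$-integers of bounded norm, up to units and by norm, they use uniqueness up to order and they merge summands with a fixed ratio. We apply these two devices to arbitrary cosets. The comparison of heights through Evertse's inequality, the count of lattice points and the induction on the rank are already present in \cite{CDRRZ}. We prove all that we need of them, so that the Subspace Theorem is the only deep result quoted for Theorem \ref{count}.

We turn to groups. A linear group is called {\bf anisotropic} if all its elements are semi-simple.

\begin{theo}[{\cite[Theorem 1.13]{CDRRZ}}]\label{group}
Let $K$ be a field of characteristic zero, $\Gamma$ a subgroup of $\GL_n(K)$, and $G^\circ$ the identity component of the Zariski closure $G$ of $\Gamma$. The following are equivalent.
\begin{enumerate}
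\item $\Gamma$ is a (PEP) set.
\item $\Gamma$ has (BG) and is anisotropic.
\item $\Gamma$ is finitely generated and $G^\circ$ is a torus (so that $\Gamma$ is virtually abelian).
\end{enumerate}
\end{theo}

In \cite{CDRRZ} this is deduced from Theorem \ref{count}, Laurent's theorem, $S$-unit equations and the Prasad--Rapinchuk theory of generic elements. Our proof uses none of these. The simultaneous reduction of $\Gamma$ modulo a set of split primes $p$ has at most $\lcm_p(p-1)^r$ elements, and this can be made smaller than $\prod_p p$. Hence one of the reductions has order prime to $p$, and Jordan's theorem on finite linear groups applies to it.

Moduli with small $\lcm_p(p-1)$ are familiar from the study of the Carmichael function \cite{EPS}, and were applied to sums of $S$-units in \cite{AHL,HT,OPS}. In particular, \cite[Lemma 3.1]{OPS} is a sieve-theoretic result of the same kind as our Lemma \ref{primes}. Reducing a linear group to finite fields is an idea of Mal'cev. Specialization, and a use of Jordan's theorem to control $e$-th powers, also appear in \cite[\S 2]{CRRZ}, and our last step, finite generation, corresponds to \cite[Proposition 6.2]{CRRZ}.

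The two proofs are independent. Sections \ref{heights}--\ref{models} prepare the first, Section \ref{reduction} prepares the second, and both are completed in Section \ref{proofs}. The computation of $c$ is explained in Section \ref{effectivity}.

\vskip4mm
\noindent{\bf Notations and Conventions}
\begin{enumerate}
\item[*] In \S\S\ref{heights}--\ref{models}, $K$ is a number field. For a place $v$ of $K$, we let $|\cdot|_v$ be the extension of the usual absolute value of $\QQ_v$, raised to the power $[K_v:\QQ_v]/[K:\QQ]$. For a finite family $x=(x_j)$ in $K$ we put
\[
H(x)=H_{\mathrm{aff}}(x)=\prod_v\max\{1,\max_j|x_j|_v\},\qquad h(x)=\log H(x).
\]
These do not change when $K$ is enlarged. We write $N(X,T)=\#\{x\in X\colon h(x)\le T\}$. For $X\subset K^m$ this is finite, by Northcott's theorem.
\item[*] An {\bf array} of {\bf shape} $\bt=(t_1,\dots,t_n)\in\ZZ_{\ge0}^n$ is a family $x=(x_{ij})$ in $K^*$ with $1\le i\le n$ and $1\le j\le t_i$. Its vector of row sums is $\sigma(x)\in K^n$; an empty row has sum $0$. A {\bf rearrangement} of $x$ is obtained by permuting the entries within each row. We put $\bt!=t_1!\cdots t_n!$.
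\item[*] The arrays of a given shape form a group under entrywise multiplication. A {\bf coset} always means a coset $C=aA$ of a \underline{finitely generated} subgroup $A$ of one of these groups. Its {\bf rank} is the rank of $A$.
\end{enumerate}

\section{Heights on cosets}\label{heights}

We begin with a standard count. Let $C=aA$ be a coset of rank $d$. Write $A=A_{\mathrm{tor}}\times\langle g_1,\dots,g_d\rangle$, and for $\bz\in\RR^d$ put
\[
\nu(\bz)=\sum_v\max\Big\{0,\ \max_{i,j}\sum_{k=1}^d z_k\log|(g_k)_{ij}|_v\Big\},\qquad B=\{\bz\in\RR^d\colon\nu(\bz)\le1\}.
\]
Only finitely many places contribute to $\nu$. For $d=0$ we set $\vol(B)=1$.

\begin{lemma}\label{lattice}
We have $0<\vol(B)<\infty$ and $N(C,T)\sim\#A_{\mathrm{tor}}\cdot\vol(B)\,T^d$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The function $\nu$ is continuous, subadditive and positively homogeneous, and
\[
h(a\zeta g_1^{z_1}\cdots g_d^{z_d})=\nu(\bz)+O(1)\qquad(\zeta\in A_{\mathrm{tor}},\ \bz\in\ZZ^d).
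\]
If $\nu$ vanished on a ray, it would be bounded on the infinitely many integer points within distance $\sqrt d$ of that ray, against Northcott's theorem. So $B$ is a compact convex neighborhood of $0$, and $\#(\ZZ^d\cap TB)\sim\vol(B)T^d$.
\end{proof}

Write $\kappa_d(X)=\lim_{T\to\infty}N(X,T)/T^d$ when the limit exists. It equals $\#A_{\mathrm{tor}}\cdot\vol(B)$ for a coset of rank $d$, and $0$ for a coset of smaller rank or the empty set. An intersection of cosets of rank $\le d$ is empty or is again such a coset. Hence, for cosets $C_1,\dots,C_l$ of rank $\le d$, inclusion--exclusion gives the existence of
\begin{equation}\label{union}
\kappa_d(C_1\cup\dots\cup C_l)=\sum_{\varnothing\ne I\subset\{1,\dots,l\}}(-1)^{\#I-1}\,\kappa_d\Big(\bigcap_{k\in I}C_k\Big).
\end{equation}
This number is at least $\max_k\kappa_d(C_k)$, so it is positive if some $C_k$ has rank $d$.

\section{The Diophantine ingredient}\label{dioph}

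We use the theorem of Schmidt and Schlickewei in the following form, cf.\ \cite[\S 7.2]{BG}.

\begin{subspace}
Let $S$ be a finite set of places of $K$ which includes the archimedean ones, and let $\varepsilon>0$. For each $w\in S$ let $l_{w,1},\dots,l_{w,k}$ be independent linear forms in $k\ge2$ variables over $K$. Then the nonzero vectors $\bu\in\cO_S^k$ of $S$-integers with
\[
\prod_{w\in S}\prod_{j=1}^k|l_{w,j}(\bu)|_w<H(\bu)^{-\varepsilon}
\]
lie in finitely many proper linear subspaces of $K^k$.
\end{subspace}

A sum is {\bf non-degenerate} if none of its non-empty subsums, the full sum included, is zero. The next lemma and its method of proof are classical, and are due to Evertse \cite{Ev} and van der Poorten--Schlickewei \cite{PS}.

\begin{lemma}\label{evertse}
Fix a finitely generated group $U\subset K^*$, a place $v$, an integer $k\ge1$ and $\varepsilon>0$. For all $\bu\in U^k$ such that $s=u_1+\dots+u_k$ is non-degenerate, we have
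\[
\max_j|u_j|_v\ll H(\bu)^\varepsilon\,|s|_v.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, for all $U$ and $\varepsilon$ at once; the case $k=1$ is trivial. We may assume that the maximum is $|u_1|_v$, and that it exceeds $H(\bu)^\varepsilon|s|_v$. Choose $S\ni v$ with $U\subset\cO_S^*$. Take the coordinates as the forms $l_{w,j}$, except that $l_{v,1}$ is the sum of all coordinates. By the product formula the double product is $|s|_v/|u_1|_v<H(\bu)^{-\varepsilon}$. So $\bu$ satisfies one of finitely many non-trivial linear relations.

Use this relation to eliminate one variable from $s$, and then discard a maximal vanishing subsum. As $s\ne0$, we get a non-degenerate sum
\[
s=\sum_{j\in I}c_ju_j,\qquad\varnothing\ne I\subsetneq\{1,\dots,k\},
\]
with the $c_j$ in a fixed finite subset of $K^*$. Adjoining this subset to $U$, we obtain by induction $|u_j|_v\ll H(\bu)^{\varepsilon/2}|s|_v$ for $j\in I$. The same bound then holds for $s-\sum_{j\in I}u_j=\sum_{j\notin I}u_j$. This is again a non-degenerate sum with fewer than $k$ terms, so induction gives $|u_j|_v\ll H(\bu)^{\varepsilon}|s|_v$ for $j\notin I$.
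\end{proof}

Here is the first half of the dichotomy described in the introduction.

\begin{prop}\label{generic}
Let $U\subset K^*$ be a finitely generated group and let $m\ge1$. There is a finite set $\Phi\subset K^*$ containing $1$ with the following properties. Call an array $x$ {\bf generic} if its entries lie in $U$, its rows have length $\le m$, and $x_{ij}/x_{ik}\notin\Phi$ for all $i$ and all $j\ne k$. Then:
\begin{enumerate}
\item[(a)] for each $\varepsilon>0$ there is $c_\varepsilon$ such that every generic $x$ satisfies
\[
(1-\varepsilon)h(x)-c_\varepsilon\le h(\sigma(x))\le h(x)+\log m;
\]
\item[(b)] if $x,y$ are generic and $\sigma(x)=\sigma(y)$, then $y$ is a rearrangement of $x$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $-1\in U$. Choose $S$ with $U\subset\cO_S^*$. Let $x$ be any array over $U$ whose rows have bounded length and give non-degenerate sums. Lemma \ref{evertse}, with $\varepsilon/\#S$ for $\varepsilon$, gives
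\[
\max\{1,\max_{i,j}|x_{ij}|_v\}\ll H(x)^{\varepsilon/\#S}\max\{1,\max_i|\sigma(x)_i|_v\}\qquad(v\in S).
\]
Taking the product over $S$, we find
\begin{equation}\label{lower}
H(x)^{1-\varepsilon}\ll H(\sigma(x)).
\end{equation}

In particular, for each $k$ the non-degenerate solutions of $u_1+\dots+u_k=1$ in $U$ have bounded height, so they are finite in number. Call a non-empty vanishing sum {\em minimal} if no proper non-empty subsum vanishes. Dividing it by the negative of one term produces such a solution. Hence the ratios $u_j/u_k$ (with $j=k$ allowed) arising from minimal vanishing sums of at most $2m$ elements of $U$ form a finite set. This is our $\Phi$.

A minimal vanishing sum has at least two terms, so the rows of a generic array give non-degenerate sums. Thus (a) follows from \eqref{lower} and the triangle inequality.

For (b), fix $i$ and split $\sum_jx_{ij}+\sum_k(-y_{ik})=0$ into minimal vanishing subsums. By genericity, each of them has at most one term from $x$ and at most one from $y$. So each reads $x_{ij}-y_{ik}=0$, and together they match the $i$-th rows of $x$ and $y$ bijectively.
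\end{proof}

\section{Models of (PEP) sets}\label{models}

Let $C=aA$ be a coset and fix two positions $j\ne k$ in a row $i$. The non-empty level sets of $x\mapsto x_{ij}/x_{ik}$ on $C$ are cosets of the kernel of the homomorphism $A\to K^*$ given by the same formula. If the ratio takes infinitely many values, this homomorphism has an image of positive rank, so the level sets have \underline{smaller rank} than $C$.

\begin{defi}
A coset is {\bf separated} if each ratio $x_{ij}/x_{ik}$, $j\ne k$, takes infinitely many values on it. A {\bf model} is a non-empty finite union of separated cosets, possibly of different shapes, which is stable under rearrangement. Its {\bf rank} is the largest rank of these cosets.
\end{defi}

\begin{lemma}\label{merge}
If $Y$ is a non-empty finite union of cosets of rank $\le d$, then $\sigma(Y)=\sigma(X)$ for a model $X$ of rank $\le d$.
\end{lemma}

\begin{proof}
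Suppose that $x_{ij}/x_{ik}$ takes finitely many values on one of the cosets. Split that coset into its level sets. On the level set $x_{ij}=\theta x_{ik}$, replace the two entries by the single entry $(1+\theta)x_{ik}$, or delete both if $\theta=-1$. This operation preserves $\sigma$. It is a projection followed by a translation, so it yields a coset of rank $\le d$ with fewer entries. After finitely many such steps all cosets are therefore separated. Finally, add their images under all permutations within rows.
\end{proof}

\section{Reduction of (PEP) groups modulo primes}\label{reduction}

We use two forms of the prime ideal theorem \cite[Ch.\ XV]{Lang}: one has $\log\lcm(1,\dots,\lfloor x\rfloor)\sim x$, and for a Galois number field $E$ the sum of $\log p$ over the primes $p\le x$ which split completely in $E$ is $\sim x/[E:\QQ]$.

\begin{lemma}\label{primes}
Let $F$ be a number field and let $r\ge0$, $q\ge1$ be integers. There is a finite set $\cP$ of primes, completely split in $F$ and not dividing $q$, such that
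\[
\prod_{p\in\cP}p>L^r,\qquad\text{where }L=\lcm\{p-1\colon p\in\cP\}.
\]
\end{lemma}

\begin{proof}
We may assume that $F/\QQ$ is Galois, of degree $D$. Since $\prod_p(1-1/p)=0$, there is $M$ with $M/\varphi(M)>rD$. Let $\cP$ consist of the primes $p\le x$, $p\nmid qM$, which split completely in $F(\zeta_M)$. They are $\equiv1\pmod M$, so $L$ divides $M\cdot\lcm(1,\dots,\lfloor x/M\rfloor)$. Hence
\[
r\log L\le(1+o(1))\frac{rx}{M},\qquad\text{while}\qquad\sum_{p\in\cP}\log p\ge(1+o(1))\frac{x}{D\varphi(M)}.
\]
Any large $x$ will do.
\end{proof}

Now let $K$ be any field of characteristic zero and let $\Gamma=\mathbf f(\ZZ^r)$ be a (PEP) subgroup of $\GL_n(K)$. Call a finitely generated subring $R\subset\overline K$ {\bf admissible} if it contains the coefficients of $\mathbf f$ and all values of its characters. Every finite subset of $\overline K$ lies in an admissible ring. Since $\Gamma$ is a group of matrices over $R$, we have $\Gamma\subset\GL_n(R)$.

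\begin{prop}\label{coprime}
For every admissible $R$ there are a prime $p$ and a ring homomorphism $\pi\colon R\to\FF_p$ such that $\pi(\Gamma)\subset\GL_n(\FF_p)$ has order prime to $p$.
\end{prop}

\begin{proof}
By the Nullstellensatz, the quotient of $R\otimes\QQ$ by a maximal ideal is a number field $F$. The image of $R$ lies in $\cO_F[1/q]$ for some $q\ge1$. Take $\cP$ and $L$ from Lemma \ref{primes}. For $p\in\cP$, reduction at a prime of $F$ above $p$ gives $\pi_p\colon R\to\FF_p$.

Each character $\pi_p\circ\chi_{ij}\colon\ZZ^r\to\FF_p^*$ is trivial on $L\ZZ^r$. So the image of $\mathbf f(\bz)$ in $\prod_{p\in\cP}\GL_n(\FF_p)$ depends only on $\bz$ modulo $L$, and the image of $\Gamma$ is a group of order at most $L^r$. This group maps onto each $\pi_p(\Gamma)$. If $p$ divided $\#\pi_p(\Gamma)$ for every $p\in\cP$, its order would be a multiple of $\prod_{p\in\cP}p>L^r$, which is impossible.
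\end{proof}

\section{Proof of the two theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{count}]
Enlarge $K$ so that it contains the coefficients and the values of the characters in \eqref{pep}. The arrays $\big(a_{ij}\chi_{ij}(\bz)\big)$, $\bz\in\ZZ^r$, form a coset of rank $\le r$ whose image under $\sigma$ is $\Sigma$. By Lemma \ref{merge}, $\Sigma$ is the image of a model of rank $\le r$. So it suffices to show that every model $X$ of rank $d$ satisfies
\begin{equation}\label{formula}
N(\sigma(X),T)\sim c\,T^d,\qquad c=\sum_{\bt}\frac{\kappa_d(X_\bt)}{\bt!},
\end{equation}
where $X_\bt$ is the set of arrays of shape $\bt$ in $X$. Note that $c>0$ by \S\ref{heights}. We use induction on $d$.

Apply Proposition \ref{generic}, with $U$ generated by all entries of the arrays in $X$ and with $m$ a bound for the lengths of their rows. Let $Y$ be the set of non-generic arrays in $X$. It is a finite union of level sets $x_{ij}/x_{ik}=\theta$, $\theta\in\Phi$, in separated cosets. So it is a finite union of cosets of rank $<d$, and it is empty if $d=0$. Consequently
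\[
N(Y,T)=o(T^d)\qquad\text{and}\qquad N(\sigma(Y),T)=o(T^d),
\]
the first by Lemma \ref{lattice}, and the second by Lemma \ref{merge} and the induction hypothesis.

The set $X\setminus Y$ is stable under rearrangement. As $1\in\Phi$, a generic array of shape $\bt$ has exactly $\bt!$ rearrangements, and by Proposition \ref{generic}(b) they form a full fiber of $\sigma$ on $X\setminus Y$. Therefore
\[
N(\sigma(X),T)=\sum_{\bt}\frac1{\bt!}\,\#\{x\in X_\bt\setminus Y\colon h(\sigma(x))\le T\}+o(T^d).
\]
By Proposition \ref{generic}(a), for every $0<\varepsilon<1$ the cardinality on the right lies between
\[
N(X_\bt,\,T-\log m)-N(Y,T)\qquad\text{and}\qquad N\Big(X_\bt,\,\frac{T+c_\varepsilon}{1-\varepsilon}\Big).
\]
It is thus $(\kappa_d(X_\bt)+o(1))T^d$, which proves \eqref{formula}. The computability of $c$ is checked in \S\ref{effectivity}.
\end{proof}

For the second theorem we recall two classical facts.

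\vskip2mm
\noindent{\bf Fact A} (Jordan, cf.\ \cite[Theorem 14.12]{Isaacs}){\bf .} There is an integer $J=J(n)$ such that every finite subgroup of $\GL_n(\CC)$ has an abelian normal subgroup of index $\le J$. The same then holds for subgroups of $\GL_n(\FF_p)$ of order prime to $p$, because they lift to $\GL_n(\ZZ_p)$ \cite[\S 15.5]{Serre} and the ring $\ZZ_p$ embeds in $\CC$.

\vskip2mm
\noindent{\bf Fact B} (the unit theorem, cf.\ \cite{Samuel}){\bf .} If an integral domain $R$ is finitely generated as a ring, then $R^*$ is a finitely generated group.

\begin{proof}[Proof of Theorem \ref{group}]
We may assume that $K$ is algebraically closed. Example \ref{bgexample} gives (2)$\Rightarrow$(1).

(3)$\Rightarrow$(2). The subgroup $\Gamma^\circ=\Gamma\cap G^\circ$ has finite index, so it is finitely generated and abelian, hence a product of finitely many cyclic groups. If $\gamma_1,\dots,\gamma_l$ represent $\Gamma/\Gamma^\circ$, then $\Gamma=\langle\gamma_1\rangle\cdots\langle\gamma_l\rangle\Gamma^\circ$, whence (BG). Each element of $\Gamma$ has a positive power in the torus $G^\circ$, and in characteristic zero this forces it to be semi-simple.

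(1)$\Rightarrow$(3). We first show that every $\gamma\in\Gamma$ is semi-simple. Let $\lambda_1,\dots,\lambda_k$ be its distinct eigenvalues, and suppose that the nilpotent matrix $Q=\prod_j(\gamma-\lambda_jI_n)$ has an entry $\delta\ne0$. Apply Proposition \ref{coprime} to an admissible ring containing $\delta^{-1}$ and the $\lambda_j$. Since $\pi(\gamma)$ has order prime to $p$, it is diagonalizable over $\overline\FF_p$, and so is $\pi(Q)$, which is a polynomial in $\pi(\gamma)$. But $\pi(Q)$ is nilpotent and nonzero, a contradiction. Thus $Q=0$, and $\gamma$ is semi-simple.

Next put $e=J!$ and let $\alpha,\beta\in\Gamma$. Suppose that $\alpha^e\beta^e-\beta^e\alpha^e$ has an entry $\delta\ne0$, and apply Proposition \ref{coprime} to an admissible ring containing $\delta^{-1}$. Then $\pi(\alpha)^e$ and $\pi(\beta)^e$ do not commute, contrary to Fact A.

The $e$-th powers of the elements of $\Gamma$ are thus commuting semi-simple matrices. Conjugation preserves (1) and (3), so we may assume that they are all diagonal. By density, $g^e$ is diagonal for every $g\in G$. The map $g\mapsto g^e$ of $G^\circ$ to itself is dominant, since its differential at the identity is multiplication by $e$. So $G^\circ$ is a connected algebraic group of diagonal matrices, that is, a torus. Finally, $\Gamma\cap G^\circ$ embeds in $(R^*)^n$ for any admissible $R$. It is finitely generated by Fact B, and hence so is $\Gamma$.
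\end{proof}

\begin{rema}
Apart from the inclusion $\Gamma\subset\GL_n(R)$, Proposition \ref{coprime} only needs $\mathbf f(\ZZ^r)$ to be a subset of $\Gamma$ which maps onto every finite quotient. For finitely generated $\Gamma$ the inclusion can be arranged by enlarging $R$. So the same proof gives a profinite statement: if $\Gamma\subset\GL_n(K)$ is finitely generated, and its profinite completion is $\overline{\langle\gamma_1\rangle}\cdots\overline{\langle\gamma_r\rangle}$ with semi-simple $\gamma_i\in\Gamma$, then $\Gamma$ satisfies (3).
\end{rema}

\section{Effectivity}\label{effectivity}

The set $\Phi$ and the constants $c_\varepsilon$ come from the Subspace Theorem and are ineffective, so we obtain no explicit error term. However, they do not enter the formula \eqref{formula}. The exponent $r'=d$ and the constant $c$ depend only on the model $X$ which Lemma \ref{merge} produces from \eqref{pep}.

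This model can be computed. At each step the entries lie in $\cO_S^*$ for a known $S$, which is enlarged whenever a factor $1+\theta$ appears. There are algorithms for finding generators of $\cO_S^*$, with their relations, and for expressing a given $S$-unit through them \cite[\S 7.4]{Cohen}. In these coordinates, testing whether a ratio takes finitely many values, listing its level sets, intersecting cosets, and finding $A_{\mathrm{tor}}$ and $g_1,\dots,g_d$ are all problems of linear algebra over $\ZZ$. Then \eqref{formula}, \eqref{union} and Lemma \ref{lattice} express $c$ as an explicit rational linear combination of volumes of explicit polytopes.

\begin{exam}
Let $\Sigma=\{2^{z_1}+2^{z_2}\colon z_1,z_2\in\ZZ\}\subset\QQ$. The coset $X=\{(2^{z_1},2^{z_2})\}$ is already a model, of rank $2$, and
\[
\nu(\bz)=\big(\max\{0,z_1,z_2\}-\min\{0,z_1,z_2\}\big)\log2.
\]
So $B$ is a hexagon of area $3/(\log2)^2$, and $\Sigma$ has $\sim\frac32(\log H/\log2)^2$ points of height at most $H$.
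\end{exam}

\begin{thebibliography}{99}

\bibitem{AHL} Zs.~\'Ad\'am, L.~Hajdu, F.~Luca, \emph{Representing integers as linear combinations of $S$-units}, Acta Arith. \textbf{138} (2009), 101--107.

\bibitem{BG} E.~Bombieri, W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{Cohen} H.~Cohen, \emph{Advanced Topics in Computational Number Theory}, Graduate Texts in Mathematics 193, Springer, 2000.

\bibitem{CDRRZcr} P.~Corvaja, J.~L.~Demeio, A.~S.~Rapinchuk, J.~Ren, U.~M.~Zannier, \emph{Bounded generation by semi-simple elements: quantitative results}, C. R. Math. \textbf{360} (2022), 1249--1255.

\bibitem{CDRRZ} P.~Corvaja, J.~L.~Demeio, A.~S.~Rapinchuk, J.~Ren, U.~M.~Zannier, \emph{Purely exponential parametrizations and their group-theoretic applications}, arXiv:2308.14013.

\bibitem{CRRZ} P.~Corvaja, A.~S.~Rapinchuk, J.~Ren, U.~M.~Zannier, \emph{Non-virtually abelian anisotropic linear groups are not boundedly generated}, Invent. Math. \textbf{227} (2022), 1--26.

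\bibitem{EPS} P.~Erd\H os, C.~Pomerance, E.~Schmutz, \emph{Carmichael's lambda function}, Acta Arith. \textbf{58} (1991), 363--385.

\bibitem{Ev} J.-H.~Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem{FTZ} C.~Frei, R.~F.~Tichy, V.~Ziegler, \emph{On sums of $S$-integers of bounded norm}, arXiv:1306.6862.

\bibitem{HT} L.~Hajdu, R.~Tijdeman, \emph{Representing integers as linear combinations of power products}, arXiv:1201.3991.

\bibitem{Isaacs} I.~M.~Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Lang} S.~Lang, \emph{Algebraic Number Theory}, 2nd ed., Graduate Texts in Mathematics 110, Springer, 1994.

\bibitem{OPS} A.~Ostafe, C.~Pomerance, I.~E.~Shparlinski, \emph{Counting solvable $\mathcal S$-unit equations and linear recurrence sequences with zeros}, arXiv:2503.03985.

\bibitem{PS} A.~J.~van der Poorten, H.~P.~Schlickewei, \emph{Additive relations in fields}, J. Austral. Math. Soc. Ser. A \textbf{51} (1991), 154--170.

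\bibitem{Samuel} P.~Samuel, \emph{\`A propos du th\'eor\`eme des unit\'es}, Bull. Sci. Math. (2) \textbf{90} (1966), 89--96.

\bibitem{Serre} J.-P.~Serre, \emph{Linear Representations of Finite Groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\end{thebibliography}
\end{document}
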